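\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ML}{\ensuremath{\mathbf{ML}}}
\newcommand{\Sk}{\ensuremath{\mathbf{Sk}}}
\newcommand{\Grz}{\ensuremath{\mathbf{Grz}}}
\newcommand{\LL}{\ensuremath{\mathsf{L}}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Log}{\mathrm{Log}}

\title{Medvedev and Skvortsov Logics:\\ Yankov Axiomatizations and the Finite Model Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
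\maketitle

\begin{abstract}
Medvedev's logic and Skvortsov's logic are the intermediate logics of the finite powerset frames and of all powerset frames, respectively. We answer a question of Shehtman by proving that neither Medvedev's logic nor its modal counterpart is axiomatizable by Yankov formulas. More strongly, no logic between Skvortsov's and Medvedev's is axiomatizable by Yankov formulas together with formulas in a bounded number of variables, and each of these logics shares its finite frames with continuum many others. We also prove that Skvortsov's logic lacks the finite model property.
\end{abstract}

\noindent\textbf{AMS subject classification:} 03B55, 03B45, 03B60

\noindent\textbf{Keywords:} Medvedev's logic, Skvortsov's logic, team semantics, Yankov formulas, finite model property

\bigskip

\emph{Medvedev's logic} \ML{} is an intermediate logic that originates in the attempt of \cite{Med} to make precise Kolmogorov's reading of formulas as problems. It is determined by the Kripke frames that consist of the nonempty subsets of a finite set, ordered by reverse inclusion. Allowing infinite sets as well gives \emph{Skvortsov's logic} \Sk{} \cite{Skv}. The points of these frames are the \emph{teams} of team semantics, and \ML{} consists of the formulas all of whose substitution instances are valid in inquisitive logic \cite{CR}.

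The axiomatization of these logics has been studied since the 1970s. Maksimova, Skvortsov and Shehtman \cite{MSS} proved that \ML{} has no axiomatization in finitely many variables. The logic \Sk{} is recursively axiomatizable \cite{Skv}, but not finitely so \cite{SS}. Non-finite axiomatizability was extended to modal counterparts in \cite{She} and to further classes of frames in \cite{Xiao}. Recently, Almeida and Knudstorp \cite{AK} and Pawlowski \cite{Paw} showed that \ML{} is undecidable, and it is also shown in \cite{AK} that \Sk{} is undecidable and properly contained in \ML. In this paper, we settle two problems that, to our knowledge, have remained open. Both ask how much of a logic can be recovered from its finite frames.

The first problem was posed by Shehtman \cite{She} and is restated in \cite[Section 1.1]{AK}. It asks whether \ML{} and its modal counterpart can be axiomatized by Yankov formulas, each of which forbids a single finite frame. A positive answer would mean that every frame refuting a theorem of \ML{} reveals this in one of its finite images. The results above do not exclude this, since the set of Yankov formulas may be infinite and need not be decidable. We show that the answer is negative for every logic between \Sk{} and \ML. It remains negative if all theorems in a fixed number of variables are admitted as further axioms, so our theorem also contains that of \cite{MSS}.

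The second problem, also stated in \cite[Section 1.1]{AK}, is whether \Sk{} has the finite model property. Undecidability does not answer it, because \Sk{} is not finitely axiomatizable. Nor does the inequality $\Sk\neq\ML$, because a finite frame for \Sk{} may be an image of an infinite powerset frame. We exhibit a formula that can be refuted in a powerset frame, but only by valuations under which infinitely many sets are definable. Hence \Sk{} lacks the finite model property.

We describe powerset frames in the language of teams, as in the powerset models of Yang \cite{Yang}, who builds on Ciardelli \cite{Cia}. There a team is treated as a single intuitionistic world, its elements are the endpoints it sees, and abstract frames are compared with powerset models by p-morphisms. Yang's p-morphisms lead into powerset models with flat valuations. Here valuations are arbitrary and the p-morphisms start from the powerset frame. We show that one suitably placed point can force a team to have a \emph{single} element of a given kind. We combine this with a construction that realizes the Rieger--Nishimura ladder by teams, below a top part of fixed size. Three ideas are borrowed. Suspensions, and the pigeonhole argument on their levels, come from \cite{MSS}. The use of a ladder that no finite frame can reproduce goes back to Kuznetsov and Ger\v{c}iu \cite{KG}; see also \cite{BBJ}. Encoding relations by the behaviour of small teams underlies the tiling reductions of \cite{AK}.

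Section \ref{sec:prel} collects the facts we need about powerset frames and Yankov formulas. Section \ref{sec:ax} treats the axiomatization problem and draws two further consequences. Section \ref{sec:fmp} is concerned with the finite model property. Section \ref{sec:concl} lists some questions that remain.

\section{Preliminaries}\label{sec:prel}

In this section, we fix our terminology and recall the known results to be used. The general background can be found in \cite{CZ}.

Formulas are built from propositional variables and $\bot$ by $\wedge$, $\vee$ and $\to$, and $\neg\phi$ abbreviates $\phi\to\bot$. A \emph{logic} is a set of formulas that contains intuitionistic propositional logic and is closed under modus ponens and substitution. A set of formulas \emph{axiomatizes} the least logic containing it.

A \emph{frame} is a nonempty partially ordered set. We say that $w$ \emph{sees} $v$ if $w\leq v$, and we write $\up w$ for the set of points that $w$ sees and $\dn w$ for the set of points that see $w$. The frames $\up w$ are the \emph{point-generated subframes}. A least point is a \emph{root}, and a maximal point is an \emph{endpoint}. Valuations assign upsets to variables, and satisfaction is the usual intuitionistic one, so that the \emph{truth set} of each formula is an upset. We write $\Log(\mathsf K)$ for the logic of a class $\mathsf K$ of frames. A logic has the \emph{finite model property} if it is the logic of its finite frames.

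A map $f:\FF\to\GG$ is a \emph{p-morphism} if $f(\up w)=\up f(w)$ for all $w$. If $f$ is also onto, we call $\GG$ an \emph{image} of $\FF$. When a valuation on $\GG$ is pulled back along a p-morphism $f$, the truth set of every formula in $\FF$ is the $f$-preimage of its truth set in $\GG$. In particular, images preserve validity.

\begin{definition}
Let $I$ be a nonempty set. A \emph{team} is a nonempty subset of $I$. The \emph{powerset frame} $I^\circ$ is the set of all teams, where $X$ sees $Y$ iff $X\supseteq Y$. We put
\[\ML=\Log\{I^\circ\mid I\text{ finite and nonempty}\},\qquad \Sk=\Log\{I^\circ\mid I\text{ nonempty}\}.\]
\end{definition}

The endpoints of $I^\circ$ are the singletons. Thus, under every valuation, negations are evaluated elementwise:
\begin{description}
\item[Flatness] $X\models\neg\phi$ iff $\{u\}\not\models\phi$ for all $u\in X$.
\item[Restriction] Let $\nu$ be a negation and $X_\nu=\{u\in X\mid \{u\}\models\nu\}$. Then $X\models\nu\to\phi$ iff $X_\nu=\emptyset$ or $X_\nu\models\phi$.
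\end{description}
The second property holds because, by the first, the subteams of $X$ that satisfy $\nu$ are exactly the nonempty subsets of $X_\nu$.

\begin{theorem}[Yankov \cite{Yan}; see {\cite[Section 9.4]{CZ}}]\label{yankov}
Every finite rooted frame $\FF$ has a \emph{Yankov formula} $\chi(\FF)$ with the following properties.
\begin{enumerate}
\item[(a)] A frame $\GG$ refutes $\chi(\FF)$ iff $\FF$ is an image of a point-generated subframe of $\GG$.
\item[(b)] A logic \LL{} is valid in $\FF$ iff $\chi(\FF)\notin\LL$.
\end{enumerate}
\end{theorem}

Call a frame \emph{covered} if it is an image of a finite powerset frame. Point-generated subframes of powerset frames are again powerset frames. So the class of covered frames is closed under images and point-generated subframes, and Theorem \ref{yankov} yields the following.

\begin{corollary}\label{finframes}
A finite rooted frame validates \ML{} iff it is covered. It validates \Sk{} iff it is an image of some powerset frame.
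\end{corollary}

The next lemma is known (see \cite{MSS}). We include a short proof.

\begin{lemma}\label{top}
Every finite rooted frame with a greatest point is covered.
\end{lemma}
\begin{proof}
Let $\rho$ be the root and $\tau$ the greatest point. Let $\Pi$ be the set of strictly increasing sequences that start at $\rho$, and let $I=\Pi\times\{0,1\}$. For a team $X$, let $D(X)$ consist of the one-term sequence $\rho$ and of all $\pi\in\Pi$ such that $(\pi,0)\notin X$ or $(\pi,1)\notin X$. If $D(X)$ is linearly ordered by the prefix relation, let $f(X)$ be the last point of its longest member. Otherwise let $f(X)=\tau$.

Since $D(X)$ grows as $X$ shrinks, $f$ preserves the order. Suppose $f(X)<v$. Then $D(X)$ is linearly ordered, with longest member $\pi$, and $\pi v\notin D(X)$. So $X$ contains both copies of $\pi v$, and deleting one of them leaves a team with value $v$. Finally, $f(I)=\rho$, so $f$ is onto.
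\end{proof}

\section{Axiomatizations}\label{sec:ax}

The aim of this section is to prove the following theorem.

\begin{theorem}[Non-axiomatizability]\label{main}
Let \LL{} be a logic with $\Sk\subseteq\LL\subseteq\ML$, and let $k$ be a natural number. Then \LL{} is not axiomatized by any set of formulas each of which is a Yankov formula or contains at most $k$ variables.
\end{theorem}

We construct infinite frames $\BB_r$ that refute theorems of \Sk, although all finite images of their point-generated subframes are covered. Section \ref{sec:susp} defines the frames and the formulas they refute. Section \ref{sec:ladder} shows that the finite point-generated subframes of $\BB_r$ are covered. Section \ref{sec:images} deals with the images of the whole frame and completes the proof. Two applications follow in Section \ref{sec:appl}.

\subsection{Suspensions}\label{sec:susp}

\begin{definition}
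The \emph{suspension} $\Sigma\FF$ of a frame $\FF$ is obtained by adding two incomparable points $x,y$ above all points of $\FF$. If $\FF$ has a root, the \emph{marked suspension} $\Theta\FF$ is obtained from $\Sigma\FF$ by adding a \emph{side point} $s$ such that $\up s=\{s,x\}$ and the only other point that sees $s$ is the root.
\end{definition}

\begin{lemma}\label{susp}
If $\FF$ is covered, then so is $\Sigma\FF$. If in addition $\FF$ has at least two points, then $\Theta\FF$ is covered.
\end{lemma}
\begin{proof}
Take a p-morphism $f$ from $A^\circ$ onto $\FF$ with $A$ of least size. Then $A$ is the only team that is sent to the root. Pick $z\notin A$, and define $g$ on $(A\cup\{z\})^\circ$ by
\[g(\{z\})=y,\qquad g(X)=x,\qquad g(X\cup\{z\})=f(X)\qquad(\emptyset\neq X\subseteq A).\]
This is a p-morphism onto $\Sigma\FF$. If $\FF$ has at least two points, then $|A|\geq2$, and we change the value at $A$ to $s$. The team $A$ has proper subteams, all with value $x$, and its only proper superset is $A\cup\{z\}$, the one team that is sent to the root. So the new map is a p-morphism onto $\Theta\FF$.
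\end{proof}

The plain suspension of a frame may be covered even if the frame is not. The side point prevents this. Informally, a least team that sees both $s$ and $y$ has just one element of the $y$-kind, and its subteams that meet both kinds then form a powerset frame. We now express this observation by a formula.

\begin{definition}
Given a formula $\psi$, choose variables $q,t$ that do not occur in it and put
\[\delta=\neg q\vee\neg\neg q,\qquad \kappa=\neg q\vee(\neg q\to t).\]
Let $\psi^\delta$ result from $\psi$ by replacing $\bot$ with $\delta$ and each variable $p$ with $p\vee\delta$. Define
\[\psi^{+}=(\psi^\delta\to\kappa)\to\kappa.\]
\end{definition}

The formula $\psi^\delta$ is the familiar Friedman translation. Induction on $\psi$ shows that, in any model,
\begin{description}
\item[Relativization] $\psi^\delta$ is true wherever $\delta$ is true. At any other point, $\psi^\delta$ is true iff $\psi$ is true there in the submodel formed by the points that refute $\delta$.
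\end{description}

\begin{lemma}\label{lift}
\begin{enumerate}
\item[(a)] If $\psi\in\Sk$, then $\psi^+\in\Sk$.
\item[(b)] If a rooted frame $\FF$ refutes $\psi$, then $\Theta\FF$ refutes $\psi^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $X\not\models\kappa$ in a model on a powerset frame. We have to show that $X\not\models\psi^\delta\to\kappa$. By Restriction, $A=X_{\neg q}$ is nonempty and $A\not\models t$. By Flatness, there is $z\in X$ with $\{z\}\models q$. The team $Y=A\cup\{z\}$ still refutes $\kappa$. Its subteams that refute $\delta$ are exactly the teams $Z\cup\{z\}$ with $\emptyset\neq Z\subseteq A$. They form a copy of $A^\circ$, in which $\psi$ is valid. Hence $Y\models\psi^\delta$ by Relativization, as required.

(b) Take a valuation on $\FF$ that refutes $\psi$ at the root, and extend it by making the variables of $\psi$ true at $x$, $y$ and $s$. Let $q$ be true only at $y$, and $t$ only at $x$. The points that refute $\delta$ are those of $\FF$, so $\psi^\delta$ fails at the root. The formula $\neg q\to t$ fails exactly at $s$ and at the root, and $\neg q$ is true at $s$. So $\kappa$ fails at the root and nowhere else. Therefore $\psi^\delta\to\kappa$ is true everywhere, and $\psi^+$ fails at the root.
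\end{proof}

The \emph{Rieger--Nishimura ladder} $\NN$ has points $w_0,w_1,w_2,\dots$, with
\[\up w_j=\{w_j\}\cup\{w_i\mid i\leq j-2\}.\]
Let $\RR$ be $\NN$ with a root $\rho$ added below all its points.

\begin{definition}
Let $\BB_r=\Theta^r\RR$. Let $\phi_0$ be Scott's axiom
\[((\neg\neg p\to p)\to p\vee\neg p)\to\neg p\vee\neg\neg p,\]
and let $\phi_{r+1}=\phi_r^+$. The formula $\phi_r$ has $2r+1$ variables.
\end{definition}

In an $r$-fold suspension, marked or not, we call the added pairs $\{x_i,y_i\}$ \emph{levels} and number them from the top. Thus $\BB_r$ looks as follows:
\begin{itemize}
\item $x_i$ and $y_i$ $(1\leq i\leq r)$ see themselves and all points of the levels $j<i$;
\item the side point $s_i$ sees itself and the points of $\up x_i$;
\item $w_n$ sees the points that it sees in $\NN$, and all the levels;
\item $\rho$ sees every point.
\end{itemize}

\begin{lemma}\label{refute}
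For every $r$, the formula $\phi_r$ belongs to \Sk{} and is refuted in $\BB_r$.
\end{lemma}
\begin{proof}
By Lemma \ref{lift}, only the case $r=0$ needs checking. A team that refutes $\neg p\vee\neg\neg p$ has elements $u,v$ with $\{u\}\models p$ and $\{v\}\not\models p$. Its subteam $\{u,v\}$ satisfies $\neg\neg p\to p$ and refutes $p\vee\neg p$. Hence $\phi_0\in\Sk$.

In $\RR$, let $p$ be true only at $w_0$. Among the points of $\up w_4=\{w_4,w_2,w_1,w_0\}$, only $w_0$ and $w_1$ satisfy $\neg\neg p\to p$, and both satisfy $p\vee\neg p$. Since $w_4\not\models\neg p\vee\neg\neg p$, the axiom fails at $w_4$.
\end{proof}

\subsection{Realizing the ladder by teams}\label{sec:ladder}

We have just seen that the subframe $\up w_4$ of $\NN$ is not covered. In this subsection, we prove that a fixed number of suspensions suffices to cover every $\up w_n$. It is essential that this number does not depend on $n$.

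\begin{theorem}[Ladder Theorem]\label{ladder}
For every point $w_n$ of $\NN$, the frame $\Sigma^9(\up w_n)$ is covered.
\end{theorem}

Before the proof, we set up the teams and the labelling that it uses. Fix $m\geq2$, and let
\[I=\{0,\dots,m+1\}\times\{0,1,2\},\qquad e_i=\{i,i+1,i+2\}\times\{0,1,2\}\quad(0\leq i<m).\]
The teams $e_i$ are called \emph{blocks}. Partition $I$ into nine \emph{sorts} $I_1,\dots,I_9$, placing $(j,c)$ according to the pair $(j\bmod3,\,c)$. Then
\begin{description}
\item[B1] each block has exactly one element of each sort;
\item[B2] $|e_i\setminus e_j|\geq3$ whenever $i\neq j$.
\end{description}
For a team $X$, put $b(X)=\{i\mid e_i\subseteq X\}$. A nonempty set $S$ of the form $b(X)$ is called \emph{closed}. In that case $S=b(\bigcup_{i\in S}e_i)$. Every nonempty interval of $\{0,\dots,m-1\}$ is closed.

Let $U$ be a finite nonempty upset of $\NN$, and let $j$ be the largest index occurring in it. Either $U=\up w_j$, and we put $\widehat U=w_j$; or $j\geq1$ and $U=\{w_0,\dots,w_j\}$, and we put $\widehat U=w_{j+2}$. In both cases $\up\widehat U=U\cup\{\widehat U\}$. We now label each closed set $S$ with a point $h(S)$ of $\NN$, by recursion on $|S|$:
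\[h(\{i\})=w_{i\bmod 3},\qquad h(S)=\widehat{U(S)}\quad\text{if }|S|\geq2,\]
where $U(S)$ is the union of the sets $\up h(S')$ for closed $S'\subsetneq S$. Write $n(S)$ for the index of $h(S)$. This index is at most $2$ for singletons, and a step of the recursion raises the largest index by at most $2$. So
\begin{equation}\label{upper}
n(S)\leq2|S|.
\end{equation}
The next lemma says that intervals almost attain this bound.

\begin{lemma}\label{interval}
Let $S$ be an interval with least element $i$ and with $\ell=3a+c$ elements, where $c\in\{1,2,3\}$. Then $n(S)-6a$ is given by the following table. In particular, $n(S)\geq2\ell-2$.
\[\begin{array}{c|ccc}
 & i\equiv0 & i\equiv1 & i\equiv2\pmod 3\\\hline
c=1&0&1&2\\
c=2&3&4&2\\
c=3&6&4&5
\end{array}\]
\end{lemma}
\begin{proof}
We argue by induction on $\ell$, the case $\ell=1$ being the definition. Let $\ell\geq2$, and let $S_1,S_2$ be the two subintervals of length $\ell-1$. We claim that
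\[U(S)=\up h(S_1)\cup\up h(S_2).\]
A closed subset of $S_1$ or $S_2$ contributes nothing new. Let $S'\subsetneq S$ be a closed set that contains both ends of $S$. Some block with index in $S$ is not included in $\bigcup_{j\in S'}e_j$. So there is a pair $(d,c')$ in that block that lies outside this union. It lies in neither end block, whence $i+3\leq d\leq i+\ell-2$. Then $d-2$, $d-1$ and $d$ all belong to $S\setminus S'$, and (\ref{upper}) gives $n(S')\leq2\ell-6$. By the induction hypothesis, $n(S_1)\geq2\ell-4$. Thus $h(S_1)$ sees $h(S')$, which proves the claim.

It follows that $n(S)$ is the larger of $n(S_1)$ and $n(S_2)$, increased by $2$ if these two numbers differ by exactly $1$. Applied to cyclically adjacent entries, this rule turns the first row of the table into the second, and the second into the third. It turns the third into $6,7,8$, which is the first row increased by $6$. As the rule commutes with adding a constant, the induction goes through.
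\end{proof}

\begin{proof}[Proof of Theorem \ref{ladder}]
We define a map $g:I^\circ\to\Sigma^9\NN$ and verify that $g(\up X)=\up g(X)$ for every team $X$.

Suppose first that $X$ misses some sort. Let $I_j$ be the first sort it misses. Put $g(X)=y_j$ if $X$ meets a later sort, and $g(X)=x_{j-1}$ otherwise. These values lie in the levels $1,\dots,8$. A team with value $x_j$ meets exactly the sorts $I_1,\dots,I_j$. A team with value $y_j$ meets $I_1,\dots,I_{j-1}$ and some sort after $I_j$, but not $I_j$. In both cases the values of its subteams are its own value and all points of the levels above $j$, as required. Moreover, if a team meets all nine sorts, then its subteams that miss a sort take all values in the levels $1,\dots,8$.

If $X$ meets all nine sorts, put
\[g(X)=\begin{cases}
x_9&\text{if $X$ is a block},\\
y_9&\text{if $X$ includes no block},\\
w_0&\text{if $|X|=10$ and $X\supseteq e_i$ for some $i\equiv2\pmod 3$},\\
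h(b(X))&\text{otherwise}.
\end{cases}\]
In the first two cases, every subteam that meets all sorts has the same value as $X$, so the condition holds.

In the other cases, $X$ properly includes a block $e_i$. Then $X$ has a subteam with value $x_9$, namely $e_i$. It also has one with value $y_9$: take $u\in X\setminus e_i$, and exchange it for the element of $e_i$ of the same sort. By (B1) and (B2), the result meets all sorts and includes no block. It remains to compare the values that lie in $\NN$. These are taken by the subteams of $X$ that properly include a block.

If $|X|=10$, the only such subteam is $X$. By (B2) we have $b(X)=\{i\}$, so $g(X)$ is $w_0$ or $w_1$, an endpoint of $\NN$.

Let $|X|\geq11$, so that $g(X)=h(b(X))$. By the definition of $h$, the points of $\NN$ seen by $h(b(X))$ are the points $h(S)$ for closed $S\subseteq b(X)$, together with $w_0$ if $b(X)$ contains some $j\equiv2\pmod3$. Every subteam of $X$ that properly includes a block has one of these values. Conversely, all of them are taken. If $|S|\geq2$, the team $\bigcup_{j\in S}e_j$ has value $h(S)$. If $S=\{j\}$, add any two further elements of $X$ to $e_j$. By (B2) no other block is completed, so the value is $h(S)$. If $j\equiv2\pmod 3$, adding just one element to $e_j$ gives the value $w_0$.

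Thus $g$ is a p-morphism. By Lemma \ref{interval}, $g(I)=w_{n'}$ with $n'\geq2m-2$, and so $\Sigma^9(\up w_{n'})$ is covered. If $m$ is large enough, $\Sigma^9(\up w_n)$ is a point-generated subframe of this frame.
\end{proof}

\subsection{Finite images}\label{sec:images}

We next show that passing to a finite image of $\BB_r$ removes the obstruction found in Lemma \ref{refute}. The reason is that the ladder must then collapse, and that it can only collapse from the top. The finite images of the ladder are studied in detail in \cite{BBJ}; we need only the following fact.

\begin{lemma}\label{collapse}
Every finite image of $\RR$ is covered.
\end{lemma}
\begin{proof}
Let $f$ be a p-morphism from $\RR$ onto a finite frame $\GG$. We use induction on the size of $\GG$. By a \emph{fibre} we mean the preimage of a point.

We first show that $\{w_0\}$ is not a fibre. Suppose that $\{w_0\},\dots,\{w_n\}$ are fibres. Then $\dn w_n=f^{-1}(\dn f(w_n))$ is a union of fibres, and hence so is its complement $\{w_0,\dots,w_{n-1},w_{n+1}\}$. So $\{w_{n+1}\}$ is a fibre too. If $\{w_0\}$ were a fibre, $f$ would therefore be injective on $\NN$, which is impossible.

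The endpoints of $\GG$ are $f(w_0)$ and $f(w_1)$. If they coincide, Lemma \ref{top} applies. Suppose that they differ. Every point of $\RR'=\RR\setminus\{w_0,w_1,w_2\}$ sees both $w_0$ and $w_1$, so it is not sent to an endpoint. As $\{w_0\}$ is not a fibre, $f(w_2)=f(w_0)$. It follows that $\GG=\Sigma\GG'$, where $\GG'=f(\RR')$, and that $f$ restricts to a p-morphism from $\RR'$ onto $\GG'$. Since $\RR'$ is isomorphic to $\RR$, the frame $\GG'$ is covered by the induction hypothesis. Now apply Lemma \ref{susp}.
\end{proof}

\begin{lemma}\label{images}
Let $r\geq9$. Every finite image of a point-generated subframe of $\BB_r$ is covered.
\end{lemma}
\begin{proof}
The subframe of $\BB_r$ generated by $w_n$ is covered by Theorem \ref{ladder} and Lemma \ref{susp}. Hence so are the subframes generated by the points of the levels. The subframe generated by $s_i$ is the $(i-1)$-fold suspension of a two-point chain, and is covered by Lemmas \ref{top} and \ref{susp}. So it suffices to consider a p-morphism $f$ from the whole of $\BB_r$ onto a finite frame $\FF$.

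Let $T$ be the union of the levels. Give $f(\NN)$ the order of $\FF$, and let $\GG$ be obtained from it by adding a new root. For $w\in\NN$, let $U_w$ be the set of points of $\NN$ that $w$ sees. Then
\begin{equation}\label{upf}
\up f(w)=f(U_w)\cup f(T).
\end{equation}
We claim that $\GG$ is covered. If $f(\NN)$ and $f(T)$ have a point in common, then by (\ref{upf}) it is the greatest point of $\GG$, and Lemma \ref{top} applies. If they are disjoint, then (\ref{upf}) gives $\up f(w)\cap f(\NN)=f(U_w)$. In this case $\GG$ is an image of $\RR$, and Lemma \ref{collapse} applies.

By Lemma \ref{susp}, $\Theta^r\GG$ is covered. Identify its root, levels and side points with those of $\BB_r$. Define $f':\Theta^r\GG\to\FF$ to agree with $f$ on these points and to be the identity on $f(\NN)$. This map is onto, and it sends the root to the root, so it satisfies the p-morphism condition there. The levels and the side points have the same upsets as in $\BB_r$, so the condition holds for them too. Finally, for $d\in f(\NN)$, the points that $d$ sees in $\Theta^r\GG$ are mapped onto $(\up d\cap f(\NN))\cup f(T)$, where $\up d$ is taken in $\FF$. By (\ref{upf}), this set is $\up d$. Hence $\FF$ is an image of $\Theta^r\GG$, and is covered.
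\end{proof}

Formulas with few variables are handled by the pigeonhole argument of \cite{MSS}.

\begin{lemma}\label{fewvars}
Every formula of \ML{} with fewer than $r$ variables is valid in $\BB_r$.
\end{lemma}
\begin{proof}
Suppose that a formula $\theta$ with fewer than $r$ variables fails at the root of a model on $\BB_r$. We show that $\theta$ is refuted in a covered frame.

An upset contains either all points of $\NN$ or only finitely many of them. So there is $n\geq1$ such that all $w_j$ with $j\geq n-1$ satisfy the same subformulas of $\theta$. Delete the points of $\NN$ that $w_n$ does not see. The upsets of the remaining points other than the root are unchanged. By induction on subformulas, the root also satisfies the same subformulas as before, because $w_n$ can take the place of any deleted point that refutes an implication. We now have a finite countermodel.

If a variable is true at exactly one point of level $i$, then it is true on all higher levels and false on all lower ones. So each variable separates the two points of at most one level, and there is a level $i$ whose points agree on all variables of $\theta$. Identifying $x_i$ with $y_i$ is a p-morphism that respects these variables. Its image is $\Theta^{i-1}\GG$, where $\GG$ consists of the identified point and all points below it. By Lemmas \ref{top} and \ref{susp}, this image is covered.
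\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a set $\Gamma$ of the stated kind axiomatizes \LL, so that $\Gamma\subseteq\ML$. Choose $r\geq9$ with $r>k$. By Lemma \ref{fewvars}, the members of $\Gamma$ with at most $k$ variables are valid in $\BB_r$. If $\chi(\FF)\in\Gamma$, then $\FF$ is not covered, by Theorem \ref{yankov}(b) and Corollary \ref{finframes}. So $\chi(\FF)$ is valid in $\BB_r$, by Lemma \ref{images} and Theorem \ref{yankov}(a). Thus $\BB_r$ validates \LL. But by Lemma \ref{refute} it refutes $\phi_r\in\Sk\subseteq\LL$.
\end{proof}

In particular, neither \ML{} nor \Sk{} is axiomatizable by Yankov formulas over any finitely axiomatizable logic, such as the Kreisel--Putnam logic.

\subsection{Applications of the construction}\label{sec:appl}

We first answer the modal half of Shehtman's question. Let $\ML_\Box$ be the set of modal formulas valid in all finite powerset frames. It extends Grzegorczyk's logic \Grz. We use three standard facts \cite{CZ}. A preorder validates \Grz{} iff it is a partial order without infinite ascending chains. A partial order validates an intuitionistic formula iff it validates its G\"odel translation. The modal Yankov formula of a finite rooted preorder $\FF$ is refuted in a preorder $\GG$ iff $\FF$ is an image of a point-generated subframe of $\GG$ (Fine \cite{Fine}).

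\begin{theorem}
The logic $\ML_\Box$ is not axiomatizable by modal Yankov formulas over \Grz, or over any normal modal logic contained in \Grz.
\end{theorem}
\begin{proof}
The frame $\BB_9$ has no infinite ascending chain, so it validates \Grz. Suppose that it refutes the modal Yankov formula of $\FF$. Then $\FF$ is an image of a point-generated subframe of $\BB_9$. Hence $\FF$ validates \Grz{} and is a partial order, and by Lemma \ref{images} it is covered. So its Yankov formula does not belong to $\ML_\Box$. Thus $\BB_9$ validates all modal Yankov formulas in $\ML_\Box$. However, it refutes the G\"odel translation of $\phi_9$, which belongs to $\ML_\Box$.
\end{proof}

The number of logics that have the same finite frames as a logic \LL{} is called the \emph{degree of the finite model property} of \LL{} \cite{BBM}. For our logics it is as large as possible.

\begin{theorem}
If $\Sk\subseteq\LL\subseteq\ML$, then continuum many logics contained in \LL{} have the same finite frames as \LL.
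\end{theorem}
\begin{proof}
Let $Q=\{9\cdot4^j\mid j\geq0\}$. For $J\subseteq Q$, put $\LL_J=\LL\cap\Log\{\BB_r\mid r\in J\}$. If a finite rooted frame $\FF$ does not validate \LL, then $\chi(\FF)\in\LL$ and $\FF$ is not covered. By Lemma \ref{images}, $\chi(\FF)\in\LL_J$, so $\FF$ does not validate $\LL_J$. Hence $\LL_J$ and \LL{} have the same finite frames.

To see that the logics $\LL_J$ are distinct, let
\[\theta_r=\phi_r\vee\bigvee_{i<r}\Big(p_i\to\bigvee_{j<r,\ j\neq i}p_j\Big)\]
with new variables $p_0,\dots,p_{r-1}$. Then $\theta_r\in\Sk$. A rooted frame refutes the second disjunct iff it has an antichain of $r$ points. The side points of $\BB_r$ form such an antichain, and the two disjuncts share no variable, so $\BB_r$ refutes $\theta_r$.

Now let $r,r'\in Q$. If $r'>r$, then $r'>3r+1$, and $\BB_{r'}$ validates $\theta_r$ by Lemma \ref{fewvars}. If $r'<r$, then every antichain of $\BB_{r'}$ has at most $r'+2<r$ points, and again $\BB_{r'}$ validates $\theta_r$. Therefore $\theta_r\in\LL_J$ iff $r\notin J$.
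\end{proof}

\section{Failure of the finite model property}\label{sec:fmp}

In this section, we turn to Skvortsov's logic and prove the following.

\begin{theorem}\label{fmp}
There is a formula $\eta\notin\Sk$ that is valid in every finite frame for \Sk. Hence \Sk{} lacks the finite model property.
\end{theorem}

In Section \ref{sec:path}, we define $\eta$ so that any team refuting it contains an infinite path without chords. In Section \ref{sec:truth}, we show that the finite segments of such a path are told apart by infinitely many formulas.

\subsection{A formula that forces a path}\label{sec:path}

From now on, the indices $i,j,l$ are taken modulo $3$. We use variables $q_i$ for three sorts of elements, $a_i$ for a successor relation, $b_{ij}$ $(i\neq j)$ for an order, and one more variable $t$. For $\{i,j,l\}=\{0,1,2\}$, put
\[S_i=\neg q_{i+2}\to a_i,\qquad O_{ij}=\neg q_l\to b_{ij},\qquad D_i=\neg q_i\vee\neg q_{i+1},\qquad D=\neg q_0\vee\neg q_1\vee\neg q_2.\]

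\begin{definition}
Let $\gamma$ be the conjunction of the following formulas, for all $i,j,l$ with $\{i,j,l\}=\{0,1,2\}$:
\begin{description}
\item[A1] $\neg(q_i\wedge q_j)$
\item[A2] $S_i\to O_{i,i+1}$
\item[A3] $O_{ij}\wedge O_{jl}\to O_{il}\vee D$
\item[A4] $S_i\wedge O_{i+1,i}\to D_i$
\item[A5] $S_i\wedge O_{i,i+2}\wedge O_{i+2,i+1}\to D$
\item[A6] $(S_i\to D_i)\to\neg q_i\vee(\neg\neg q_{i+1}\to t)$
\end{description}
Define $\eta=\gamma\to\bigvee_{i}(\neg\neg q_i\to t)$.
\end{definition}

\begin{lemma}\label{notsk}
$\eta\notin\Sk$.
\end{lemma}
\begin{proof}
Let $I$ be the set of natural numbers, and let $I_i$ be the residue class of $i$ modulo $3$. Define a valuation on $I^\circ$ as follows:
\begin{itemize}
\item $X\models q_i$ iff $X\subseteq I_i$;
\item $X\models a_i$ iff $v=u+1$ for all $u\in X\cap I_i$ and $v\in X\cap I_{i+1}$;
\item $X\models b_{ij}$ iff $u<v$ for all $u\in X\cap I_i$ and $v\in X\cap I_j$;
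\item $X\models t$ iff $X$ includes none of $I_0,I_1,I_2$.
\end{itemize}
By Restriction, $S_i$ and $O_{ij}$ have the same truth sets as $a_i$ and $b_{ij}$. A team refutes $D_i$ iff it meets $I_i$ and $I_{i+1}$, and it refutes $D$ iff it meets all three classes. So (A1) and (A2) are clear, (A3) holds by transitivity, and (A4) and (A5) hold because $u+1$ is the least number above $u$.

For (A6), suppose that $X$ refutes the consequent. Then $X$ contains some $u\in I_i$ and includes $I_{i+1}$. Its subteam $\{u,u+1\}$ satisfies $S_i$ and refutes $D_i$, so $X$ refutes the antecedent. Thus $I\models\gamma$. On the other hand, $I$ refutes each of the formulas $\neg\neg q_i\to t$.
\end{proof}

\begin{lemma}\label{path}
Suppose that a model on a powerset frame refutes $\eta$. Then there are distinct elements $v_0,v_1,\dots$ such that, for every team $Y\subseteq\{v_0,v_1,\dots\}$ and every $i$,
\[Y\not\models S_i\to D_i\iff\{v_n,v_{n+1}\}\subseteq Y\text{ for some }n\equiv i\pmod3.\]
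\end{lemma}
\begin{proof}
Let $X$ be a team that satisfies $\gamma$ and refutes every $\neg\neg q_i\to t$. Put $X_i=\{u\in X\mid\{u\}\models q_i\}$. By (A1) these sets are disjoint. By Restriction they are nonempty and refute $t$. For $u\in X_i$ and $v\in X_j$ with $i\neq j$, write $u\prec v$ if $\{u,v\}\models b_{ij}$. If $j=i+1$, write $u\lhd v$ if $\{u,v\}\models a_i$.

Consider a team that consists of such $u$ and $v$, and possibly of one element of the third set. By Restriction, it satisfies $O_{ij}$ iff $u\prec v$. If $j=i+1$, it satisfies $S_i$ iff $u\lhd v$. Applying (A2)--(A5) to teams of this kind, we obtain:
\begin{enumerate}
\item[(i)] $u\lhd v$ implies $u\prec v$;
\item[(ii)] $u\prec w\prec v$ implies $u\prec v$, if $u,w,v$ lie in three different sets $X_i$;
\item[(iii)] $u\lhd v$ excludes $v\prec u$;
\item[(iv)] $u\lhd v$ excludes $u\prec w\prec v$.
\end{enumerate}

Let $u\in X_i$. The team $\{u\}\cup X_{i+1}$ refutes the consequent of (A6), so it has a subteam that satisfies $S_i$ and refutes $D_i$. This subteam contains $u$ and some $v\in X_{i+1}$, and then $u\lhd v$. We can therefore choose a sequence $v_0\lhd v_1\lhd v_2\lhd\cdots$ with $v_n\in X_{n\bmod3}$.

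We claim that $v_n\prec v_m$ whenever $n<m$ and $n\not\equiv m\pmod3$. We use induction on $m-n$. If $m-n=1$, this is (i). If $m-n\equiv2$, apply (ii) with $w=v_{n+1}$. If $m-n\equiv1$ and $m-n>1$, apply (ii) with $w=v_{n+2}$.

It follows that $v_n\lhd v_m$ only if $m=n+1$. Indeed, $m\equiv n+1\pmod 3$; the case $m<n$ is excluded by (iii), and the case $m\geq n+4$ by (iv) with $w=v_{n+2}$. In particular, the $v_n$ are distinct, since $v_n=v_m$ implies $v_n\lhd v_{m+1}$. Finally, $Y$ refutes $S_i\to D_i$ iff it contains elements $u\in X_i$ and $v\in X_{i+1}$ with $u\lhd v$. This gives the stated equivalence.
\end{proof}

\subsection{Infinitely many truth sets}\label{sec:truth}

Fix a model and elements $v_0,v_1,\dots$ as in Lemma \ref{path}. In this subsection, all teams are finite subsets of $\{v_0,v_1,\dots\}$. The set of \emph{edges} of a team $Y$ is $E(Y)=\{n\mid v_n,v_{n+1}\in Y\}$. Define, by the usual recursion for a ladder of width three,
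\[\varepsilon_{1,i}=S_i\to D_i,\qquad \varepsilon_{m+1,i}=\varepsilon_{m,i+2}\to\varepsilon_{m,i}\vee\varepsilon_{m,i+1}.\]
Call $Z$ a \emph{witness} against $\varepsilon_{m+1,i}$ if $Z$ satisfies $\varepsilon_{m,i+2}$ and refutes both $\varepsilon_{m,i}$ and $\varepsilon_{m,i+1}$. A team refutes $\varepsilon_{m+1,i}$ iff it includes a witness.

\begin{lemma}\label{edges}
Whether $Y$ refutes $\varepsilon_{m,i}$ depends only on $E(Y)$. If it does, then $|E(Y)|\geq m$.
\end{lemma}
\begin{proof}
We use induction on $m$. The case $m=1$ is Lemma \ref{path}. Let $Z\subseteq Y$ be a witness against $\varepsilon_{m+1,i}$. By the induction hypothesis, the team $\bigcup_{n\in E(Z)}\{v_n,v_{n+1}\}$ is again a witness, as it has the same edges as $Z$. It is included in every team with the same edges as $Y$. This proves the first assertion.

For the second, we show that $|E(Z)|\geq m+1$. If $m=1$, then $Z$ has an edge congruent to $i$ and an edge congruent to $i+1$. If $m\geq2$, then $Z$ includes a witness $Z_1$ against $\varepsilon_{m,i}$ and a witness $Z_2$ against $\varepsilon_{m,i+1}$. By the induction hypothesis, each of them has at least $m$ edges. The formula $\varepsilon_{m-1,i+2}$ is satisfied by $Z_1$ and refuted by $Z_2$, so $E(Z_1)\neq E(Z_2)$. Hence $|E(Z)|\geq m+1$.
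\end{proof}

Write $P_{n,m}=\{v_n,\dots,v_{n+m}\}$ for the segment that starts at $v_n$ and has $m$ edges.

\begin{lemma}\label{segments}
For all $n\geq0$ and $m\geq1$, we have $P_{n,m}\not\models\varepsilon_{m,n}$ and $P_{n,m+1}\models\varepsilon_{m,n+2}$.
\end{lemma}
\begin{proof}
For $m=1$, both statements follow from Lemma \ref{path}. Assume that they hold for $m$ and all $n$.

The team $P_{n,m+1}$ includes $P_{n,m}$ and $P_{n+1,m}$, so it refutes $\varepsilon_{m,n}$ and $\varepsilon_{m,n+1}$. It also satisfies $\varepsilon_{m,n+2}$. Thus it is a witness against $\varepsilon_{m+1,n}$.

Suppose that $P_{n,m+2}$ includes a witness $Z$ against $\varepsilon_{m+1,n+2}$. Then $Z$ satisfies $\varepsilon_{m,n+1}$, and it has at least $m+1$ edges by Lemma \ref{edges}. Omitting an inner element of $P_{n,m+2}$ destroys two of its $m+2$ edges. So $Z$ contains all inner elements, that is, $Z\supseteq P_{n+1,m}$. But $P_{n+1,m}$ refutes $\varepsilon_{m,n+1}$, a contradiction.
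\end{proof}

\begin{proof}[Proof of Theorem \ref{fmp}]
By Lemma \ref{notsk}, $\eta\notin\Sk$. Suppose that a finite frame $\FF$ for \Sk{} refutes $\eta$. Passing to a point-generated subframe, we may assume that $\FF$ is rooted. By Corollary \ref{finframes}, there is a p-morphism $f$ from a powerset frame onto $\FF$. Pull a refuting valuation back along $f$. The resulting model refutes $\eta$. It has only finitely many truth sets, since each is the preimage of a subset of $\FF$.

On the other hand, Lemma \ref{path} applies to this model. By Lemmas \ref{edges} and \ref{segments}, the team $P_{0,m}$ refutes $\varepsilon_{m,0}$ and satisfies $\varepsilon_{m',0}$ for all $m'>m$. So the formulas $\varepsilon_{1,0},\varepsilon_{2,0},\dots$ have pairwise different truth sets. This is a contradiction.
\end{proof}

Every finite powerset frame is a frame for \Sk. Thus $\eta\in\ML\setminus\Sk$, and we recover the separation of the two logics proved in \cite{AK}, without using tilings.

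\section{Concluding remarks}\label{sec:concl}

We have shown that finite frames fall short of describing the logics of powerset frames in two ways. Forbidding finite frames does not axiomatize \ML, \Sk{} or any logic between them, even with the help of all theorems in a bounded number of variables. And the finite frames for \Sk{} do not refute all of its non-theorems. In each case the proof places a ladder inside a powerset frame, using overlapping segments of a path. Disconnected teams could have interfered with the ladder, and they are kept under control by counting the blocks or edges that they contain.

Several questions remain. We do not know whether it is decidable if a finite frame is covered, or whether \ML{} and \Sk{} have the same finite frames. Since the frames $\BB_r$ refute theorems of \Sk, our argument also leaves open whether \ML{} is axiomatizable by Yankov formulas \emph{over} \Sk. Finally, nine suspensions were chosen to keep the proof of Theorem \ref{ladder} simple, and we have not determined the least number that works.

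\end{document}
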